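# Iterative Waterfilling in Large Rayleigh Fading MIMO Networks: Only the Two Strongest Interferers Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the MIMO iterative waterfilling algorithm (IWFA) on typical interference channels. The standard convergence conditions add worst-case gains over all interferers. They tighten as users are added, and on square Rayleigh fading channels they fail with probability tending to one as the arrays grow, however weak the mutual interference. We prove that, in this large-array limit, the IWFA converges geometrically whenever the two strongest interferers at each receiver together arrive with less average power than the useful signal. The result holds for any number of further interferers, any signal-to-noise ratio and any totally asynchronous schedule, provided that each link has at least as many transmit as receive antennas. With high probability, $O(\log(1/\varepsilon))$ rounds produce an $\varepsilon$-Nash equilibrium, and a deterministic recursion gives the equilibrium spectra and rates. If the transmit arrays are more than nine times larger than the receive arrays, it suffices that each receiver is served by its strongest transmitter. A three-user example shows that the admissible cross gain is optimal up to an absolute constant.

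## I. Introduction

When several multi-antenna links share a band without coordination, each link can measure the interference it receives and adapt its transmit covariance to it. The rate-maximizing adaptation is waterfilling. Repeating it gives the iterative waterfilling algorithm (IWFA), whose fixed points are the Nash equilibria (NE) of the rate maximization game. The central question is how much interference this procedure tolerates.

The question was first studied for parallel scalar channels [1], [2]. For MIMO channels, after numerical studies such as [3], Scutari, Palomar and Barbarossa [4] interpreted waterfilling as a matrix projection. They proved uniqueness of the NE and convergence of the asynchronous IWFA when a matrix of worst-case gains has spectral radius below one. Rectangular channels were treated in [5], and proximal algorithms for monotone games in [6].

These results apply to individual channel realizations, but they say little about the networks for which MIMO is intended. The condition of [4], [5] requires the *sum* of the cross gains to be small, whereas in a dense network the total interference exceeds the signal. It also involves the inverse of the direct channel, whose norm diverges for large square arrays.

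We give a convergence theory for Rayleigh fading channels with large arrays. The channel is drawn once and remains fixed while the algorithm runs. Our results are the following.

1. The IWFA converges geometrically under a condition on average gains that involves only the **two strongest interferers** of each receiver (Theorems 2 and 4). Neither the condition nor the exponent depends on the noise level or on the number of other interferers.
2. The limit does not depend on the initialization or the schedule. Its spectra and rates are given by the unique fixed point of a deterministic recursion (Theorem 3).
3. Only the **strongest interferer** matters if the initial spectra are suitably chosen, or if the network is homogeneous (Theorem 5).
4. For cross gains above an absolute constant, three users can oscillate indefinitely (Proposition 3).

All statements let the array size tend to infinity before the number of iterations. We do not claim uniqueness of the exact NE, or convergence over infinitely many iterations at a fixed array size.

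The main difficulty is that the norm estimates of [4], [5] give no contraction in this regime. We instead compare two covariance matrices by the average power that one loses on the dominant eigenspaces of the other. A sum rule for Gaussian matrices shows that one waterfilling step replaces this loss by a weighted *average* of the interferers' losses, where the classical argument has a sum. A second difficulty is that the iterates depend on the channels that are used to update them. We show that this dependence is asymptotically harmless, because no user responds directly to its own covariance.

The paper is organized as follows. Section II formulates the problem. Section III reduces the iteration to one with independent channels. Section IV proves the contraction property. Sections V and VI apply it to the equilibrium and to the algorithm. Section VII gives examples, and Section VIII concludes.

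## II. System Model and Problem Formulation

### A. System Model

There are $K\ge2$ links. Link $q$ has $n_{T_q}$ transmit and $n_{R_q}\le n_{T_q}$ receive antennas, and observes

$$y_q=H_{qq}x_q+\sum_{r\ne q}H_{rq}x_r+v_q,\qquad v_q\sim\mathcal{CN}(0,\sigma_q^2I),\quad \sigma_q>0 .$$

The matrices $H_{rq}\in\mathbb C^{n_{R_q}\times n_{T_r}}$ are independent, with i.i.d. $\mathcal{CN}(0,g_{rq}/n)$ entries. Rescaling each received signal, we take $g_{qq}=1$. The parameter $n$ tends to infinity, with

$$n_{T_q}/n\to\alpha_q,\qquad n_{R_q}/n\to\beta_q>0 .$$

A transmit covariance $X_q\succeq0$ is *feasible* if $\operatorname{Tr}X_q=np_q$, where $p_q>0$. Thus $g_{rq}p_r$ is the average power per antenna that receiver $q$ gets from an isotropic transmitter $r$. The *network parameters* $K,\alpha_q,\beta_q,\sigma_q,p_q,g_{rq}$ are fixed.

We write $\|\cdot\|$ for the operator norm, and "whp" for "with probability tending to one as $n\to\infty$". The *spectrum* of a Hermitian matrix is the measure $\frac1n\sum_i\delta_{\lambda_i}$. Random spectra converge in the sense of weak convergence in probability.

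### B. Game Theoretical Formulation

Each receiver treats interference as noise. With

$$R_q=\sigma_q^2I+\sum_{r\ne q}H_{rq}X_rH_{rq}^H,\qquad G_q=H_{qq}^HR_q^{-1}H_{qq},$$

the rate of user $q$ is $\mathcal R_q=\log\det(I+G_qX_q)$. The best response is

$$\mathrm{WF}_q(X_{-q})=f_\mu(G_q),\qquad f_\mu(\lambda)=(\mu-1/\lambda)^+,\quad f_\mu(0)=0,$$

where the water level $\mu$ makes the trace equal to $np_q$.

We will use a second form of this response. Dropping the index $q$, put

$$B=HH^H,\qquad V=B^{-1/2}H,\qquad N=B^{-1/2}RB^{-1/2}.$$

Then $VV^H=I$ and $G=V^HN^{-1}V$, so

$$f_\mu(G)=V^H(\mu I-N)^+V. \tag{1}$$

**Definition 1.** A feasible profile is an *$\varepsilon$-NE* if no user can increase its rate by more than $\varepsilon n$ through a unilateral change.

The factor $n$ is the natural scale, since the rates are proportional to $n$.

**Definition 2.** An *initial matrix* is a deterministic feasible covariance whose norm is bounded uniformly in $n$. It is an *iterate* of depth $0$. If $X_r$ is an iterate of user $r$ for each $r\ne q$, then the *update* $\mathrm{WF}_q(X_{-q})$ is an iterate of user $q$. Its depth is one plus the smallest depth of the $X_r$. The finite sequence of operations that defines an iterate does not depend on $n$.

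This definition lets us compare different times, schedules and initializations at once.

*Remark 1 – Related works.* The condition of [4], [5] is that the matrix $S$ with entries $S_{qr}=\|H_{qq}^\sharp H_{rq}\|^2$ and zero diagonal has spectral radius below one. Here $\sharp$ denotes the pseudoinverse. Let $v$ be a left singular vector of $H_{qq}$ for its smallest singular value. By (F1) below,

$$S_{qr}\ge\frac{\|H_{rq}^Hv\|^2}{\lambda_{\min}(H_{qq}H_{qq}^H)}\longrightarrow\frac{g_{rq}\,\alpha_r}{(\sqrt{\alpha_q}-\sqrt{\beta_q})^2}. \tag{2}$$

For square arrays, the spectral radius therefore diverges as soon as two users interfere with each other.

Large-array analyses such as [7], [8] consider covariances that do not react to the realized cross channels. Our order of limits, and the start from a stationary law in Theorem 5, follow Bolthausen's analysis of the TAP equations [9]. The comparison of two copies of a recursion is in the spirit of [10]. That non-backtracking iterations behave as if their matrices were resampled is known for vector message passing [11]. Lemma 2 is an analogue for matrix-valued iterates.

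## III. Waterfilling as a Spectral Recursion

### A. Random Matrix Preliminaries

We use three standard facts. In the first two, $H$ is a $k\times m$ matrix with i.i.d. $\mathcal{CN}(0,1/n)$ entries, $k/n\to\beta$ and $m/n\to\alpha$.

**(F1)** [12] If $\alpha\ge\beta$, the extreme eigenvalues of $HH^H$ converge to $(\sqrt\alpha\pm\sqrt\beta)^2$. The spectrum converges to the Marchenko–Pastur law, which then has no atom at zero.

**(F2)** [12] Let $D\succeq0$ be independent of $H$, with bounded norm and limiting spectrum $\vartheta$. Then the spectrum of $HDH^H$ converges to a measure $\mathsf{MP}_\beta[\vartheta]$ of mass $\beta$. Its Stieltjes transform $s(z)$ is the solution with $\operatorname{Im}s>0$ of

$$\beta+zs=\int\frac{\xi s}{1+\xi s}\,d\vartheta(\xi),\qquad\operatorname{Im}z>0. \tag{3}$$

It depends continuously on $\vartheta$, for $\vartheta$ supported in a fixed compact interval.

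**(F3)** (Genus expansion [13, Chs. 1, 4].) Consider a product of Gaussian matrices as above, their adjoints, and deterministic matrices of bounded norm, with distinct Gaussian matrices independent. Its normalized trace $\frac1n\operatorname{Tr}$ has variance $O(n^{-2})$. Up to $O(n^{-2})$, the mean is a sum over the non-crossing pairings of the Gaussian letters in which each letter is paired with the adjoint of the same matrix. The weight of a pairing is a product over the regions that it cuts out. Each region contributes the normalized trace of the product of the deterministic factors bordering it.

Let $\nu=(\nu_q)$ be compactly supported measures on $[0,\infty)$, where $\nu_q$ has mass $\alpha_q$ and first moment $p_q$. Writing $f_*$ for the image of a measure under $f$, define

$$\begin{aligned}
\bar\nu_q&=\sum_{r\ne q}(x\mapsto g_{rq}x)_*\nu_r, &
\vartheta_q&=\Big(x\mapsto\tfrac1{\sigma_q^2+x}\Big)_*\mathsf{MP}_{\beta_q}[\bar\nu_q],\\
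\rho_q&=\mathsf{MP}_{\alpha_q}[\vartheta_q], &
\mathcal S_q(\nu)&=(f_{\mu_q})_*\rho_q ,
\end{aligned} \tag{4}$$

where $\mu_q$ solves $\int f_{\mu_q}d\rho_q=p_q$. This integral is continuous and unbounded in $\mu_q$, and strictly increasing once positive. Hence $\mu_q$ is unique and depends continuously on $\rho_q$. We call $\mathcal S$ the *spectral recursion*.

**Lemma 1.**

(a) There is a constant $\bar\mu$, depending only on the network parameters, such that whp the water level of $\mathrm{WF}_q(X_{-q})$ is at most $\bar\mu$ for all $q$ and all feasible $X_{-q}$.

(b) On $(0,\infty)$, the measure $\rho_q$ has a density bounded by $\sqrt{\alpha_q\beta_q}/(\pi\lambda)$.

**Proof.** (a) By (F1), there is a constant $b>0$ such that whp the channel norms are bounded and at least half of the eigenvalues of $B$ exceed $b$. Let $P$ project onto the corresponding eigenvectors. By (1),

$$np_q=\operatorname{Tr}(\mu I-N)^+\ge\operatorname{Tr}[P(\mu I-N)]\ge\mu n_R/2-\operatorname{Tr}R/b .$$

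The bound follows, since $\operatorname{Tr}R=O(n)$ uniformly over feasible inputs.

(b) Equation (3) for $\rho_q$ reads $z=-\alpha_q/s+\int\xi(1+\xi s)^{-1}d\vartheta_q$. Taking imaginary parts gives $\int|\xi s/(1+\xi s)|^2d\vartheta_q\le\alpha_q$. Since $\vartheta_q$ has mass $\beta_q$, the Cauchy–Schwarz inequality gives $|\alpha_q+zs|\le\sqrt{\alpha_q\beta_q}$. Thus $s$ is bounded near every $\lambda>0$, and Stieltjes inversion yields the claim. ∎

From now on, $L\ge\bar\mu$ also bounds the norms of the initial matrices. Whp, every iterate then has norm at most $L$.

### B. Decoupling of the Iterates

Each statement below involves finitely many initial matrices. Passing to a subsequence, we assume that the normalized trace of every product of initial matrices of one user converges. Every subsequence has a further subsequence of this kind. Bounds that hold whp with constants independent of the subsequence therefore hold along the whole sequence.

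Define *$q$-words* recursively. A $q$-word is a finite product, possibly empty, whose factors are initial matrices of user $q$ or expressions

$$H_{qq}^H\Big(\prod_j H_{r_jq}\,W_j\,H_{r_jq}^H\Big)H_{qq},\qquad r_j\ne q, \tag{5}$$

where $W_j$ is an $r_j$-word and the inner product may be empty. The channel letters displayed in (5) are called *outer*. Those inside the $W_j$ are not.

Let $(\tilde H_{rq})_r$ be an independent copy of the channels into receiver $q$. For a $q$-word $W$, let $\tilde W$ be obtained by replacing all outer letters with their copies.

**Lemma 2.** The quantities $\frac1n\operatorname{Tr}W$ and $\frac1n\operatorname{Tr}\tilde W$ converge in probability to the same constant.

**Proof.** Apply (F3). All deterministic factors bordering one region belong to the same user, so the weights converge. A pairing allowed for $\tilde W$ is a pairing allowed for $W$ that joins outer letters only to outer letters, and it has the same weight in both words. It remains to show that every non-crossing pairing allowed for $W$ has this property.

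Map each $H_{rq}$ to its own generator of a free group, and $H_{rq}^H$ to the inverse of that generator. Let $\pi_j$ be the product of the first $j$ channel letters of $W$. View the letters in (5) as nested brackets. Completed brackets cancel, so $\pi_j$ is the product of the brackets still open. It is an initial segment of

$$H_{qq}^{-1}H_{rq}H_{rr}^{-1}H_{r'r}H_{r'r'}^{-1}\cdots,\qquad r\ne q,\quad r'\ne r,\ \ldots$$

Consecutive generators differ, so this expression is reduced, and its length $|\pi_j|$ is the nesting level. Hence letter $j$ is outer exactly when $\max(|\pi_{j-1}|,|\pi_j|)\le2$.

Suppose that an allowed non-crossing pairing joins letters $i<j$. The letters between them are paired among themselves without crossings, so they cancel and $\pi_i=\pi_{j-1}$. Letters $i$ and $j$ are mutually inverse, so also $\pi_{i-1}=\pi_j$. Thus both letters are outer, or neither is. ∎

For an update $X=\mathrm{WF}_q(X_{-q})$, let $G_X$ be the corresponding matrix $G_q$. Let $\tilde G_X$ be formed from the same inputs $X_r$ and the channels $\tilde H_{rq}$.

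**Proposition 1.** Every iterate has a deterministic limiting spectrum. If $X$ and $Y$ are updates of user $q$, the following hold.

(a) The spectra of $G_X$ and $\tilde G_X$ both converge to the measure $\rho_q$ obtained by applying (4) to the limiting spectra of the inputs. The water level of $X$ converges to the corresponding $\mu_q$, which we denote by $\mu_X$. The spectrum of $X$ converges to $(f_{\mu_X})_*\rho_q$.

(b) Put $\tilde X=f_{\mu_X}(\tilde G_X)$ and $\tilde Y=f_{\mu_Y}(\tilde G_Y)$. For continuous $\varphi$, the quantities $\frac1n\operatorname{Tr}\varphi(X)$ and $\frac1n\operatorname{Tr}[\varphi(X)(X-Y)]$ converge in probability to constants. The limits are unchanged when $X,Y$ are replaced by $\tilde X,\tilde Y$.

**Proof.** Call a linear combination of $q$-words, with coefficients independent of $n$, a *$q$-polynomial*. We show by induction that every iterate of user $q$ is whp within any prescribed operator-norm distance of a $q$-polynomial. This is trivial for initial matrices.

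Suppose that it holds for the inputs of $X$. Whp the eigenvalues of $R_q$ and of its copy lie in a fixed compact subset of $(0,\infty)$. On that set, inversion is uniformly approximable by polynomials. Hence $G_X$ is approximated by a $q$-polynomial $P$, and $\tilde G_X$ by $\tilde P$.

By Lemma 2 applied to powers of $P$, the spectra of $G_X$ and $\tilde G_X$ have the same deterministic limit. The copies are independent of the inputs, so two applications of (F2) identify this limit as $\rho_q$. The water level $\mu_n$ therefore converges to $\mu_X$, and

$$\|X-f_{\mu_X}(G_X)\|\le|\mu_n-\mu_X|\to0 .$$

Approximating $f_{\mu_X}$ by polynomials, we obtain $q$-polynomials $P'$ that approximate $X$ and whose copies $\tilde P'$ approximate $\tilde X$. This completes the induction and proves (a). For (b), approximate $\varphi$ by polynomials and apply Lemma 2 again. ∎

## IV. Contraction Properties of the Multiuser Waterfilling Mapping

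For $X\succeq0$ and $s\ge0$, let $\Pi_s(X)$ project onto the eigenvectors of $X$ with eigenvalues greater than $s$. Define

$$\Delta(X,Y;a)=\frac1n\sup_{s\ge0}\operatorname{Tr}\big[\Pi_s(X)(X-Y-aI)\big]\ \ge0 .$$

This quantity vanishes if, on every dominant eigenspace of $X$, replacing $X$ by $Y$ loses at most $a$ units of power per dimension.

### A. Independent Channels

Fix one receiver and drop its index. Let $h_1,\dots,h_m$ be independent $\mathcal{CN}(0,I/n)$ vectors, independent of the direct channel $H$. For deterministic $\xi_i\ge0$, let

$$R=\sigma^2I+\sum_{i=1}^m\xi_ih_ih_i^H .$$

Let $\chi:(0,\infty)\to[0,1]$ be nonincreasing and zero on $[\mu,\infty)$. Put

$$T=B^{-1/2}\chi(N)B^{-1/2},\qquad\psi=\tfrac1n\mathbb E\operatorname{Tr}T,\qquad c_i=\psi-\mathbb E[h_i^HTh_i].$$

The number $c_i$ measures how far the receiver's active modes avoid the $i$th interfering stream. The next lemma bounds the total avoidance by the number of active modes, however many streams there are. Its second part is an integration by parts of Stein–Haff type [14].

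**Lemma 3 (Sum rule).**

(a) If $\xi_i\le\xi_j$, then $c_i\le c_j$. If $\xi_i=0$, then $c_i=0$. Moreover, $0\le c_i\le\psi\le\mu n_R/(n\sigma^2)$.

(b) We have

$$\sum_{i=1}^mc_i\le\mathbb E\operatorname{Tr}\chi(N)-(n_T-n_R)\,\psi .$$

**Proof.** Regard $T$ as a function $T(R,B)$ of two positive definite matrices. It has three properties.

First, $\chi(z)\le\mu/z$ gives $0\preceq T\preceq\mu R^{-1}$.

Second, $T=\sum_k\chi(z_k)u_ku_k^H$, where $Ru_k=z_kBu_k$ and $u_k^HBu_l=\delta_{kl}$. Hence, for invertible $A$,

$$T(ARA^H,ABA^H)=A^{-H}\,T(R,B)\,A^{-1}. \tag{6}$$

Third, let $(z_k,e_k)$ and $(z_l',e_l')$ be the eigenpairs of the matrices $N$ associated with $R$ and $R'$. Then

$$\operatorname{Tr}\big[(T(R,B)-T(R',B))(R-R')\big]=\sum_{k,l}(\chi(z_k)-\chi(z_l'))(z_k-z_l')\,|e_k^He_l'|^2\le0. \tag{7}$$

(a) Let $R'$ be obtained from $R$ by exchanging $\xi_i$ and $\xi_j$. Since the vectors are exchangeable, the expectation of (7) reads $2(\xi_i-\xi_j)(c_j-c_i)\le0$. Exchangeability also gives $c_i=c_j$ when $\xi_i=\xi_j$.

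If $\xi_i=0$, then $h_i$ is independent of $T$, so $c_i=0$. Adding a stream of zero power changes nothing, and so every $c_i$ is nonnegative. The upper bounds follow from $0\preceq T\preceq(\mu/\sigma^2)I$.

(b) Let $F=[H,h_1,\dots,h_m]$, which has $m'=n_T+m$ columns. Write $T[F,\Sigma]$ for the matrix $T$ when the noise covariance is $\Sigma$. For Hermitian $Z$ and $A=e^{\varepsilon Z}$, (6) gives

$$M(\varepsilon):=\mathbb E\,T[F,\sigma^2A^{-2}]=A\;\mathbb E\,T[AF,\sigma^2I]\;A .$$

The density of the law of $AF$ with respect to that of $F$ is

$$\exp\Big(-2m'\varepsilon\operatorname{Tr}Z-n\operatorname{Tr}\big[(A^{-2}-I)FF^H\big]\Big).$$

Since $T$ is bounded, we may differentiate this density under the expectation. We obtain

$$M'(0)=\mathbb E\Big[ZT+TZ+2\big(n\operatorname{Tr}(ZFF^H)-m'\operatorname{Tr}Z\big)T\Big].$$

By (7), $\operatorname{Tr}[(M(\varepsilon)-M(0))(A^{-2}-I)]\le0$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\operatorname{Tr}[ZM'(0)]\ge0$.

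Sum this inequality over an orthonormal basis of the Hermitian matrices. For such a basis, $\sum_ZZ^2=n_RI$ and $\sum_Z\operatorname{Tr}(ZU)\operatorname{Tr}(ZU')=\operatorname{Tr}(UU')$. The result is

$$\mathbb E\operatorname{Tr}(TFF^H)\ge(m'-n_R)\,\psi .$$

Finally, $\operatorname{Tr}(TFF^H)=\operatorname{Tr}\chi(N)+\sum_ih_i^HTh_i$. Rearranging proves (b). ∎

**Proposition 2.** For each interferer $r$, with cross gain $g_r$, let $X_r,Y_r\succeq0$ be deterministic matrices of equal trace, and let $a_r\ge0$. For constants $\mu,\mu'>0$, put $X=f_\mu(G_X)$ and $Y=f_{\mu'}(G_Y)$, where $G_X$ and $G_Y$ are formed from the inputs $(X_r)$ and $(Y_r)$ and the same channels. Let $\varphi:[0,\infty)\to[0,1]$ be nondecreasing, with $\varphi(0)=0$. Then

$$\begin{aligned}
\mathbb E\operatorname{Tr}[\varphi(X)(X-Y)]\le{}&\mathbb E\Big[\big(\mu-\mu'+\hat\kappa\max_rg_ra_r\big)\operatorname{Tr}\varphi(X)\Big]\\
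&+\frac{\mu n_R}{\sigma^2}\sum_rg_r\,\Delta(X_r,Y_r;a_r),
\end{aligned} \tag{8}$$

where $\hat\kappa=\big(1-\frac{n_T-n_R}{n\|H\|^2}\big)^+$.

**Proof.** Take $\chi(z)=\varphi((\mu-z)^+)$. Let $R_X,N_X$ and $R_Y,N_Y$ be the matrices associated with the two sets of inputs, and let $T=T(R_X,B)$. By (1), $\varphi(X)=V^H\chi(N_X)V$. Also,

$$\chi(N_X)(\mu I-N_X)^+=\chi(N_X)(\mu I-N_X),\qquad(\mu'I-N_Y)^+\succeq\mu'I-N_Y .$$

It follows that

$$\operatorname{Tr}[\varphi(X)(X-Y)]\le(\mu-\mu')\operatorname{Tr}\varphi(X)+\operatorname{Tr}[T(R_Y-R_X)]. \tag{9}$$

By unitary invariance of the channels, we may assume that each $X_r$ is diagonal. Write the columns of the $r$th cross channel as $\sqrt{g_r}\,h_i$, $i\in J_r$. We are then in the setting of Lemma 3, with $\xi_i=g_r(X_r)_{ii}$.

The substitution $h_i\mapsto-h_i$ leaves $T$ unchanged, so $\mathbb E[h_i^HTh_j]=0$ for $i\ne j$. Using $\operatorname{Tr}X_r=\operatorname{Tr}Y_r$, we get

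$$\mathbb E\operatorname{Tr}[T(R_Y-R_X)]=\sum_rg_r\sum_{i\in J_r}(\psi-c_i)(Y_r-X_r)_{ii}=\sum_rg_r\sum_{i\in J_r}c_i\,(X_r-Y_r)_{ii}.$$

By Lemma 3(a), for each $y\in(0,\psi)$ the coordinates $\{i\in J_r:c_i>y\}$ span the range of some $\Pi_s(X_r)$. Integrating over $y$ gives

$$\sum_{i\in J_r}c_i\,(X_r-Y_r)_{ii}\le a_r\sum_{i\in J_r}c_i+n\psi\,\Delta(X_r,Y_r;a_r).$$

Therefore

$$\mathbb E\operatorname{Tr}[T(R_Y-R_X)]\le\big(\max_rg_ra_r\big)\sum_ic_i+n\psi\sum_rg_r\,\Delta(X_r,Y_r;a_r).$$

We have $\operatorname{Tr}T\ge\operatorname{Tr}\chi(N_X)/\|H\|^2$ and $\operatorname{Tr}\chi(N_X)=\operatorname{Tr}\varphi(X)$. Lemma 3(b) thus gives $\sum_ic_i\le\mathbb E[\hat\kappa\operatorname{Tr}\varphi(X)]$. Together with (9) and $n\psi\le\mu n_R/\sigma^2$, this proves (8). ∎

### B. Fixed Channels

We return to the actual iterates. Define

$$\kappa_q=\frac{2\sqrt{\beta_q}}{\sqrt{\alpha_q}+\sqrt{\beta_q}}\le1,\qquad\Gamma_{qr}=\kappa_q\,g_{rq}\ \ (r\ne q),\qquad\Gamma_{qq}=0 .$$

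For square arrays, $\kappa_q=1$. In general, $\hat\kappa\to\kappa_q$ by (F1).

**Definition 3.** A real number $a$ is an *offset* for an ordered pair $(X,Y)$ of iterates of one user if $\Delta(X,Y;a)\to0$ in probability.

The number $L$ is always an offset. Offsets are nonnegative, because whp $\operatorname{Tr}[\Pi_0(X)(X-Y)]\ge0$ and $\operatorname{Tr}\Pi_0(X)\ge np_q/L$.

Offsets control the Frobenius distance. Indeed, $X=\int_0^L\Pi_s(X)\,ds$ gives

$$\tfrac1n\operatorname{Tr}[X(X-Y)]\le ap_q+L\,\Delta(X,Y;a).$$

Adding the same inequality for $(Y,X)$, with an offset $b$, we obtain for every $\delta>0$

$$\tfrac1n\|X-Y\|_F^2\le(a+b)\,p_q+\delta\qquad\text{whp}. \tag{10}$$

**Theorem 1 (Contraction property of waterfilling).** Let $X=\mathrm{WF}_q(X_{-q})$ and $Y=\mathrm{WF}_q(Y_{-q})$ be iterates. If $a_r$ is an offset for $(X_r,Y_r)$ for each $r\ne q$, then

$$a=\mu_X-\mu_Y+\max_{r\ne q}\Gamma_{qr}a_r$$

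is an offset for $(X,Y)$.

**Proof.** Let $\varphi$ be continuous and as in Proposition 2. Condition on the original channels, which fixes all $X_r$ and $Y_r$. Apply (8) to the independent copies, with $\mu=\mu_X$ and $\mu'=\mu_Y$, and divide by $n$.

The last term tends to zero in probability. The normalized traces of the tilded matrices are bounded by constants, and they converge in probability by Proposition 1(b). Their conditional expectations therefore converge to the same limits. Using Proposition 1(b) once more to remove the tildes,

$$\lim\tfrac1n\operatorname{Tr}[\varphi(X)(X-Y-aI)]\le0. \tag{11}$$

It remains to pass from continuous functions to spectral projections. Fix $\delta>0$. For $1\le j\le\lceil L/\delta\rceil$, let $\varphi_j$ rise linearly from $0$ at $j\delta$ to $1$ at $(j+1)\delta$, and be constant elsewhere. If $s\in[(j-1)\delta,j\delta]$, the matrices $\Pi_s(X)$ and $\varphi_j(X)$ differ only on the eigenvalues of $X$ in $((j-1)\delta,(j+1)\delta]$.

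These eigenvalues are positive. They correspond to eigenvalues of $G_X$ that are at least $1/L$ and whose reciprocals lie in an interval of length $2\delta$. Since $\|G_X\|$ is bounded, Proposition 1(a) and Lemma 1(b) show that whp there are $O(\delta n)$ of them, uniformly in $j$. Applying (11) to the finitely many $\varphi_j$ gives $\Delta(X,Y;a)=O(\delta)$ whp. As $\delta$ is arbitrary, $a$ is an offset. ∎

## V. Existence and Uniqueness of the Limiting Equilibrium

The water levels in Theorem 1 cancel when the two orderings of a pair are added. This leads to our main condition: there are $w_1,\dots,w_K>0$ and $\theta\in(0,1)$ such that

$$\Gamma_{qr}w_r+\Gamma_{qr'}w_{r'}\le\theta w_q\qquad\text{for all }q\text{ and all }r\ne r'. \tag{C1}$$

**Theorem 2.** Assume (C1). There is a constant $C$, depending only on the network parameters, $w$ and $L$, such that the following hold for every $\ell\ge0$.

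(a) Any two iterates $X,Y$ of one user, of depth at least $\ell$, satisfy $\frac1n\|X-Y\|_F^2\le C\theta^\ell$ whp.

(b) Any profile of iterates of depth at least $\ell$ is whp a $C\theta^{\ell/2}$-NE.

**Proof.** Put $C_0=2L/\min_qw_q$. We claim that, for iterates $X,Y$ of user $q$ of depth at least $\ell$, the pairs $(X,Y)$ and $(Y,X)$ have offsets $a,b$ with

$$a+b\le C_0\theta^\ell w_q .$$

For $\ell=0$, take $a=b=L$.

If the depths are at least $\ell+1$, both iterates are updates whose inputs have depth at least $\ell$. Let $a_r,b_r$ be the offsets given by the induction hypothesis. Theorem 1 provides offsets with

$$a+b=\max_r\Gamma_{qr}a_r+\max_r\Gamma_{qr}b_r .$$

If both maxima are attained at the same $r$, this sum is at most $C_0\theta^\ell\Gamma_{qr}w_r$. If they are attained at $r\ne r'$, it is at most $C_0\theta^\ell(\Gamma_{qr}w_r+\Gamma_{qr'}w_{r'})$, because offsets are nonnegative. In either case (C1) proves the claim. Part (a) now follows from (10).

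For (b), write

$$\mathcal R_q=\log\det(R_q+H_{qq}X_qH_{qq}^H)-\log\det R_q .$$

Both arguments dominate $\sigma_q^2I$, and the channel norms are bounded whp. Hence there is a constant $C_1$ such that whp, for all feasible profiles $(X_r)$ and $(Y_r)$,

$$|\mathcal R_q((X_r))-\mathcal R_q((Y_r))|\le C_1\sqrt n\sum_r\|X_r-Y_r\|_F. \tag{12}$$

The best response of user $q$ to the given profile is itself an iterate of depth at least $\ell$. Apply (a) to it and to $X_q$, and then use (12). ∎

**Corollary 1.** Condition (C1) holds in each of the following cases.

(i) For every $q$, the two largest interference powers $g_{rq}p_r$, $r\ne q$, sum to less than $p_q$.

(ii) For every $q$, we have $\alpha_q>9\beta_q$ and $g_{rq}p_r\le p_q$ for all $r\ne q$.

(iii) There are two users and $\Gamma_{12}\Gamma_{21}<1$.

**Proof.** In (i) and (ii), take $w=p$. In (ii), note that $\kappa_q<1/2$. In (iii), choose $w_1/w_2$ strictly between $\Gamma_{12}$ and $1/\Gamma_{21}$. ∎

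*Remark 2 – Physical interpretation.* Case (i) allows arbitrarily many interferers and arbitrarily large total interference. In case (ii), which covers massive MIMO downlinks, it is enough to attach every receiver to its strongest transmitter. The noise level and the weaker interferers affect the constant $C$, but not the exponent $\theta$.

*Remark 3 – Comparison with the classical condition.* By (2), there is $\delta>0$ such that whp $S_{qr}\ge(1+\delta)g_{rq}\alpha_r/\alpha_q$ for $r\ne q$. Suppose that the condition of [4], [5] holds with probability not tending to zero. Then the matrix of cross gains has spectral radius below one, so $\sum_{r\ne q}g_{rq}w_r\le\theta w_q$ for some $w>0$ and $\theta<1$. This implies (C1), which keeps only two terms of the sum.

We next identify the limit.

**Theorem 3.** For any network parameters, the spectral recursion $\mathcal S$ has a fixed point $\nu^\star$. Under (C1) it is unique. Let $\rho_q^\star$ and $\mu_q^\star$ be the associated quantities in (4). Under (C1), there is a constant $C$ as in Theorem 2 such that every profile of iterates of depth at least $\ell$ satisfies, whp,

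$$\Big|\frac1n\mathcal R_q-\int\big(\log(\mu_q^\star\lambda)\big)^+d\rho_q^\star(\lambda)\Big|\le C\theta^{\ell/2}. \tag{13}$$

**Proof.** Let $\mathcal M$ be the set of tuples of measures on $[0,L]$ with masses $\alpha_q$ and first moments $p_q$. It is nonempty, convex and weakly compact.

Every element of $\mathcal M$ is the tuple of limiting spectra of some initial matrices of norm at most $2L$. To see this, take diagonal matrices of quantiles and rescale them by factors tending to one. Proposition 1(a) and Lemma 1(a) then show that $\mathcal S$ maps $\mathcal M$ into itself. The map is continuous by (F2), so Schauder's theorem gives a fixed point. The same reasoning shows that every fixed point belongs to $\mathcal M$.

If the initial spectra converge to a fixed point, so do the spectra of all subsequent iterates, by Proposition 1(a). Compare iterates started in this way from two fixed points. By Theorem 2(a) and the Hoffman–Wielandt inequality, the squared quadratic Wasserstein distance between their $q$th components is at most $C\theta^\ell$ for every $\ell$. The fixed points therefore coincide.

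Finally, take a profile of depth at least $\ell$ started from $\nu^\star$, and replace user $q$'s covariance by its best response. Since $1+\lambda f_\mu(\lambda)=\max(1,\mu\lambda)$, the normalized rate of user $q$ converges to the integral in (13). Theorem 2(a) and (12) compare this profile with the given one. ∎

## VI. MIMO Asynchronous Iterative Waterfilling Algorithm

Let $\mathcal T_q$ be the set of times at which user $q$ updates. Let $\tau_r^q(t)\le t$ be the time of the covariance of user $r$ that user $q$ perceives at time $t$. The schedule is fixed independently of $n$ and of the channels. It is *totally asynchronous* if every $\mathcal T_q$ is infinite and $\tau_r^q(t)\to\infty$ along $\mathcal T_q$.

> **Algorithm 1: MIMO asynchronous IWFA [4].** Choose initial matrices $X_q^{(0)}$. For $t=0,1,\dots$ and each $q$, set
> $$X_q^{(t+1)}=\begin{cases}\mathrm{WF}_q\big((X_r^{(\tau_r^q(t))})_{r\ne q}\big),&t\in\mathcal T_q,\\ X_q^{(t)},&\text{otherwise.}\end{cases}$$

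**Theorem 4.** Assume (C1) and a totally asynchronous schedule. For every $\varepsilon>0$ there is $t_0$, independent of $n$, with the following property. For any fixed $t,t'\ge t_0$, whp the profile $X^{(t)}$ is an $\varepsilon$-NE and

$$\tfrac1n\|X_q^{(t)}-X_q^{(t')}\|_F^2\le\varepsilon\qquad\text{for all }q .$$

The same distance bound holds between two runs with different initial matrices and schedules. For simultaneous or sequential updates, $O(\log(1/\varepsilon))$ rounds suffice.

**Proof.** Suppose that, from some time on, all current covariances have depth at least $\ell$. Eventually only such covariances are perceived. Once each user has updated again, all depths are at least $\ell+1$ from then on. Thus the depth tends to infinity. For simultaneous or sequential updates, it is at least the number of completed rounds. Now apply Theorem 2. ∎

The second interferer enters (C1) only because the water levels of different users can move differently. When they do not, it suffices that, for some $w>0$ and $\theta\in(0,1)$,

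$$\Gamma_{qr}w_r\le\theta w_q\qquad\text{for all }q,r. \tag{C2}$$

This holds with $w=p$ whenever every interferer is weaker than the useful signal.

Call a network *homogeneous* if $\alpha_q,\beta_q,\sigma_q,p_q$ do not depend on $q$, and all receivers see the same list of cross gains up to order.

**Theorem 5.** Assume (C2). The conclusions (a) and (b) of Theorem 2 hold in each of the following cases.

(i) The network is arbitrary, and all iterates are generated from initial matrices whose spectra converge to one given fixed point of $\mathcal S$. The schedule is arbitrary.

(ii) The network is homogeneous, and the profiles are those of the simultaneous IWFA started from uniform power allocations.

**Proof.** (i) By Proposition 1(a), all updates of user $q$ have the same limiting water level. Theorem 1 reduces to $a=\max_r\Gamma_{qr}a_r$. By induction, every pair of depth at least $\ell$ has an offset at most $L\theta^\ell w_q/\min_rw_r$. The rest of the proof of Theorem 2 is unchanged.

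(ii) The number $\gamma=\max_r\Gamma_{qr}$ does not depend on $q$. Applying (C2) at a user with the smallest weight gives $\gamma\le\theta$. By (4), the limiting spectrum and the limiting water level $\mu^{(t)}$ at time $t$ are the same for all users.

Suppose that $a$ and $b$ are offsets for $(X_q^{(t)},X_q^{(t')})$ and for the reversed pair, for every $q$. By Theorem 1, the numbers

$$\mu^{(t+1)}-\mu^{(t'+1)}+\gamma a,\qquad\mu^{(t'+1)}-\mu^{(t+1)}+\gamma b$$

are such common offsets one step later. Their sum is $\gamma(a+b)$. Starting from $a=b=L$, we obtain $a+b\le2L\theta^{\min(t,t')}$. We conclude by (10) and (12), noting that $X_q^{(t+1)}$ is the best response at time $t$. ∎

*Remark 4 – Distributed nature of the algorithm.* Theorems 4 and 5(ii) concern the unmodified IWFA. The initialization in Theorem 5(i) exists by Theorem 3. It depends on the network parameters, but not on the fading realization.

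## VII. Examples

*Example 1 – Dense networks.* Let $K$ users have square arrays, equal powers, equal noise levels and a common cross gain $g$. By (2), the condition of [4] fails whp for every $g>0$. Theorem 4 gives convergence for $g<1/2$, and Theorem 5 for $g<1$, for every $K$ and every signal-to-noise ratio. The ratio of interference to signal power is $(K-1)g$, which can be arbitrarily large.

*Example 2 – Oscillation under strong interference.* Some constant bound on the cross gains is necessary. We make no attempt to optimize the numbers below.

**Proposition 3.** Let $K=3$, with $n\times n$ channels, $p_q=1$, $\sigma_q^2=\sigma^2\le10^{-5}$ and all cross gains equal to $g\ge2\cdot10^4$. The simultaneous IWFA started from $X_q^{(0)}=I$ satisfies, for every $t$ and $q$,

$$\tfrac1n\|X_q^{(t+1)}-X_q^{(t)}\|_F^2>\tfrac12\qquad\text{whp}.$$

**Proof.** All users have the same limiting spectrum $\nu^{(t)}$, a probability measure that evolves by (4). Call $\nu$ *wide* if $\nu((0.8,\infty))\ge0.9$, and *narrow* if $\nu((0,\infty))\le0.04$. The initial spectrum is wide. We show that the two types alternate. To evaluate (4), we may use any deterministic inputs with limiting spectrum $\nu$.

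Let $\nu$ be wide. Then $R\succeq0.8g\,FF^H$, where $F$ has $(1.8-o(1))n$ independent $\mathcal{CN}(0,I/n)$ columns. By (F1), the measure $\rho$ in (4) is supported below

$$\frac{4}{0.8g(\sqrt{1.8}-1)^2}<\frac{45}{g}.$$

For $\lambda>1/\mu$, put $u(\lambda)=\rho((1/\mu,\lambda])$. Lemma 1(b) gives $\pi u(\lambda)\le\log(\mu\lambda)$. On the support of $\rho$, it follows that

$$f_\mu(\lambda)=\frac{\mu\lambda-1}{\lambda}\ge\frac{\pi g}{45}\,u(\lambda).$$

Integrating against $\rho$ yields $1\ge\pi g\,u(\infty)^2/90$. Hence $u(\infty)<0.04$, and the next spectrum is narrow.

Let $\nu$ be narrow, and choose inputs of rank at most $(0.04+o(1))n$. Then $G$ differs from $H^HH/\sigma^2$ by a matrix of rank at most $(0.08+o(1))n$. The square Marchenko–Pastur law gives $[0,x]$ mass at most $2\sqrt x/\pi$, which is below $0.01$ for $x=10\sigma^2$. Therefore $\rho([10,\infty))\ge0.91$. Since $1=\int f_\mu d\rho\le\mu$, we have $f_\mu\ge0.9$ on $[10,\infty)$. The next spectrum is thus wide.

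Every coupling of a wide and a narrow spectrum moves mass at least $0.86$ by more than $0.8$. As $0.86\cdot0.64>1/2$, the Hoffman–Wielandt inequality completes the proof. ∎

For square arrays, consider the largest bound on the cross gains below which the conclusion of Theorem 4 holds for all numbers of users, powers, noise levels and schedules. Theorem 4 and Proposition 3 place it between $1/2$ and $2\cdot10^4$. It is therefore an absolute constant, and does not decay with the size of the network or of the arrays.

## VIII. Conclusions

On Rayleigh fading channels with large arrays, the convergence of iterative waterfilling is guaranteed by a condition on the strongest individual interferers, regardless of the total interference. The reason is a sum rule that turns the sum over interferers in the classical analysis into an average. The same analysis gives the equilibrium spectra and rates through a deterministic recursion.

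Three questions remain open. The first is whether (C2) suffices for every network and initialization. The second is whether similar results hold for links with more receive than transmit antennas. The third is whether, at a large but fixed array size, the iterates converge with high probability to an exact equilibrium.
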